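# Mesoscopic Transport Through Three-Terminal Ballistic Cavities: The Exact Law of the Conductance Matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the joint distribution of all conductance coefficients of a chaotic cavity with three ideal leads, for arbitrary numbers of modes and all three circular ensembles. Without time-reversal symmetry its Laplace transform is a single Pfaffian built from exponentials and exponential integrals. With time-reversal symmetry it is a factorially convergent series of Bessel determinants. The two-terminal distribution is the case in which one lead has no modes. We deduce the distribution of the conductance in the presence of a voltage probe and, in the unitary ensemble, the joint density of the forward and backward transmission eigenvalues.

---

The conductance of a small chaotic cavity fluctuates strongly, and when the leads carry few modes its mean and variance describe it poorly. Baranger and Mello [1] and Jalabert, Pichard, and Beenakker [2] showed how to find the whole distribution by drawing the $S$ matrix from a circular ensemble. For two leads, Ref. [1] gave the first two moments for any number $N$ of modes and the distribution for $N\le3$.

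The two-terminal problem has since been solved [3]. The Laplace transform of the distribution is known for all mode numbers as a determinant, a Pfaffian, or a Painlevé function [4–6], and the large deviations are known as well [7]. These solutions work because the conductance is a sum of eigenvalues of one matrix.

A third lead, which is needed to measure a voltage or to model dephasing [8], destroys this simplification. There are then three or four independent conductance coefficients, belonging to different blocks of $S$. Their joint law is known when both current leads have one mode [9]. For three single-mode leads it is the law of a $3\times3$ unistochastic matrix [10], whose Laplace transform was recently given an integral representation [11]. For wider leads one knows low moments [3,12], the spectrum of a single block [13], and the law of linear combinations with a rank-one coefficient matrix [14,15]. In this paper we obtain the full joint law for arbitrary mode numbers, which to our knowledge has not been found in any of the three ensembles.

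Let lead $i$ carry $N_i$ modes, and put $M=N_1+N_2+N_3$. The block $S_{ij}$ describes scattering from lead $j$ to lead $i$. The currents are $I_i=(e^2/h)\sum_j\Gamma_{ij}V_j$, where [8]

$$
\Gamma_{ij}=N_i\delta_{ij}-T_{ij},\qquad T_{ij}=\mathrm{Tr}\,S_{ij}S_{ij}^\dagger . \tag{1}
$$

By unitarity, row $i$ and column $i$ of $T$ each sum to $N_i$.

With $U$ Haar distributed on $U(M)$, the ensembles are $S=U$ (CUE, $\beta=2$), $S=UU^T$ (COE, $\beta=1$), and $S=UJU^TJ^{-1}$ (CSE, $\beta=4$). In the CSE the $N_i$ count both members of each Kramers pair, and $J$ is the real antisymmetric unit acting within each pair. Throughout,

$$
\Delta(x)=\prod_{a<b}(x_a-x_b),\qquad g_k=\prod_{j=0}^{k-1}j!\,.
$$

We write $\pi_\lambda$, $\chi_\lambda$, and $d_\lambda$ for the irreducible representation of highest weight $\lambda$, its character, and its dimension. For partitions $\alpha$ and $\nu$, the weight $[\alpha,\nu]$ is $(\alpha_1,\alpha_2,\dots,0,\dots,0,\dots,-\nu_2,-\nu_1)$.

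We first state the results. In the CUE there are four independent coefficients, and we consider

$$
Z_2(c)=\Big\langle\exp\sum_{i,j=1}^2c_{ij}T_{ij}\Big\rangle . \tag{2}
$$

Write $(p,q,n)=(N_1,N_2,N_3)$, with the leads labeled so that $p\ge q\ge1$. With $D=c_{11}c_{22}-c_{12}c_{21}$, define

$$
\begin{aligned}
x_3&=\frac{c_{11}c_{12}(c_{21}-c_{22})}{D},&\qquad y_3&=\frac{c_{21}c_{22}(c_{12}-c_{11})}{D},\\
x_j&=x_3+c_{1j},& y_j&=y_3+c_{2j}\qquad(j=1,2),
\end{aligned}\tag{3}
$$

and $\gamma=x_3y_3$. We assume $D\ne0$ and $\gamma\neq0$. Since $Z_2$ is entire, its remaining values follow by continuity. Introduce

$$
\begin{aligned}
\Phi(z)&=\sum_{k\ge n}\frac{z^k}{k!\,(k-n+1)},\\
K(x,x')&=x'^{\,n-1}\Phi(x+\gamma/x')-x^{n-1}\Phi(x'+\gamma/x),\\
Y(x)&=(1,x,\dots,x^{n-1},\;e^x,xe^x,\dots,x^{p-q-1}e^x).
\end{aligned}\tag{4}
$$

The row vector $Y$ has $n+p-q$ entries. Label the modes by pairs $(j,k)$, ordered by $j=1,2,3$ and then by $k=N_j-1,\dots,0$. Form the matrices

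$$
\mathbf K_{(j,k),(j',k')}=\frac{\partial_x^k\partial_{x'}^{k'}K(x_j,x_{j'})}{k!\,k'!},\qquad
\mathbf Y_{(j,k)}=\frac{Y^{(k)}(x_j)}{k!}. \tag{5}
$$

*For all mode numbers, the CUE conductance matrix has the Laplace transform*

$$
Z_2=\frac{(-1)^{nq}g_M}{g_p\,g_q\,g_n}\;
\frac{e^{-px_3-qy_3}\prod_jx_j^{qN_j}}{\gamma^{nq+q(q-1)/2}\prod_{i<j}(x_i-x_j)^{N_iN_j}}\;
\mathrm{Pf}\begin{pmatrix}\mathbf K&\mathbf Y\\-\mathbf Y^T&0\end{pmatrix}. \tag{6}
$$

In the COE and CSE, $T_{ij}=T_{ji}$ and there are three independent coefficients. We consider

$$
Z_\beta(u)=\Big\langle\exp\Big(-\sum_{i<j}u_{ij}T_{ij}\Big)\Big\rangle,\qquad
u_{ij}=s\Big(2-\frac{a_i}{a_j}-\frac{a_j}{a_i}\Big). \tag{7}
$$

For $s>0$ and $|a_j|=1$, the $u_{ij}$ are the squared sides of a triangle of circumradius $\sqrt s$.

The parametrization also covers every complex $u$ for which both $u_{12}u_{13}u_{23}$ and $\Lambda=(\sum u_{ij})^2-2\sum u_{ij}^2$ are nonzero. To see this, take $s=u_{12}u_{13}u_{23}/\Lambda$ and $a_3=1$, and solve for $a_1,a_2$ from $u_{13},u_{23}$. The two choices $a_2^{\pm1}$ produce the two roots of $s\Lambda=u_{12}u_{13}u_{23}$, viewed as a quadratic in $u_{12}$. One of them therefore gives the prescribed value.

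Let $A$ be the diagonal matrix equal to $a_j$ on lead $j$. Put $r=\lfloor M/2\rfloor$ and $\rho_i=(M+1)/2-i$. For a partition $\mu$ with at most $r$ parts, let $l_i=\mu_i+\rho_i$, $i=1,\dots,r$. *For all mode numbers, the COE and CSE conductance matrices have the Laplace transform*

$$
Z_\beta=e^{-2rs}\sum_\mu\frac{\Delta(\rho^2)}{\Delta(l^2)}\prod_{i=1}^r\Big(\frac{\rho_i}{l_i}\Big)^{\kappa}
\det_{i,j\le r}\!\big[I_{l_i-\rho_j}(2s)+\sigma I_{l_i+\rho_j}(2s)\big]\,\chi_{[\mu,\mu]}(A). \tag{8}
$$

Here $I_k$ is the modified Bessel function. The pair $(\sigma,\kappa)$ is $(1,1)$ for the COE with $M$ even, $(-1,2)$ for the COE with $M$ odd, and $(-1,0)$ for the CSE. The series converges absolutely for all complex $s$ and all nonzero $a_j$.

Four remarks place these formulas in context.

(1) They determine every average. Let $f$ be a smooth function of the $d=3$ or $4$ independent coefficients, with Fourier transform $\hat f$. We may take its support inside a cube of side $L$ whose interior contains $[0,M]^d$. Expanding $f$ in a Fourier series, as was done for two leads in Ref. [5], gives

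$$
\langle f(T)\rangle=L^{-d}\sum_{k\in(2\pi/L)(\mathbb Z^d+\theta)}\hat f(k)\,\langle e^{ik\cdot T}\rangle . \tag{9}
$$

The series converges absolutely for any real shift $\theta$. If the components of $\theta$ are algebraically independent, every term satisfies the nonvanishing conditions above.

(2) The case $N_3=0$ is the two-terminal problem. For instance, Eq. (6) with $N_1=N_2=1$ is the transform of the uniform distribution found in Refs. [1,2]. In the COE, the terms $\mu=\emptyset$ and $\mu=(1)$ of Eq. (8) give $\langle T_{ij}\rangle=N_iN_j/(M+1)$ for $i\ne j$, which contains the weak-localization correction of Ref. [1].

(3) For three single-mode leads, $\Phi(z)=\int_0^z(e^t-1)\,dt/t$, and Eq. (6) reads

$$
Z_2=\frac{2e^{-x_3-y_3}}{D}\sum_{(i,j)=(1,2),(2,3),(3,1)}\big[\Phi(x_i+y_j)-\Phi(x_j+y_i)\big]. \tag{10}
$$

This evaluates the $U(3)$ integral of Ref. [11] in closed form.

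(4) The derivation of Eq. (6) never uses that the column sizes $N_j$ equal the row sizes $p,q,n$. By grouping the remaining leads, it therefore gives the joint law of any $2\times2$ submatrix of $T$ in a CUE cavity with any number of terminals. The Harish-Chandra–Itzykson–Zuber integral [14] covers only $D=0$. Likewise, Kanazawa's Pfaffians [15] cover only $\Lambda=0$, where the triangle is flat.

We now derive Eq. (6). The tools are classical: a character expansion in the manner of Refs. [14,16], and a Pfaffian summation of de Bruijn type [17]. What makes them applicable is that *three generic points in a plane lie on a hyperbola with prescribed asymptotic directions*. Indeed, substitution in Eq. (3) shows that $x_jy_j=\gamma$ for $j=1,2,3$.

Let $B$ be the diagonal matrix equal to $x_j$ on lead $j$, and let $X=SBS^\dagger$. Then

$$
\mathrm{Tr}\,X_{11}=\sum_jx_jT_{1j},\qquad \gamma\,\mathrm{Tr}\,(X^{-1})_{22}=\sum_jy_jT_{2j}.
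$$

The row sums of $T$ now give

$$
Z_2=e^{-px_3-qy_3}F(B),\qquad F(B)=\Big\langle e^{\mathrm{Tr}X_{11}+\gamma\,\mathrm{Tr}(X^{-1})_{22}}\Big\rangle . \tag{11}
$$

We compute $F$ for $B=\mathrm{diag}(b_1,\dots,b_M)$ with distinct nonzero complex entries, and let the entries coalesce at the end.

Let $D_k(X)$ be the leading $k\times k$ principal minor of $X$. The diagonal element of $\pi_\lambda(X)$ in the highest weight vector is the power function [18]

$$
P_\lambda(X)=\prod_{k=1}^MD_k(X)^{\lambda_k-\lambda_{k+1}},\qquad \lambda_{M+1}=0 .
$$

Schur's lemma therefore gives

$$
\int dU\,P_\lambda(UXU^\dagger)=\chi_\lambda(X)/d_\lambda . \tag{12}
$$

Order the rows of $S$ as lead 1, lead 3, lead 2. The first $p$ minors of $X$ are those of $X_{11}$. By Jacobi's identity, the $j\times j$ minor in the lower right corner of $X^{-1}$ is $D_{M-j}(X)/\det X$. Hence, for partitions $\alpha$ and $\nu$ with at most $p$ and $q$ parts,

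$$
P_{[\alpha,\nu]}(X)=P_\alpha(X_{11})\,P'_\nu\big((X^{-1})_{22}\big),
$$

where the prime means that minors are taken from the lower right corner.

The law of $X$ is invariant under conjugation by $U(p)\times U(q)$. Averaging over this subgroup first, and applying Eq. (12) in dimensions $p$, $q$, and $M$, we obtain

$$
\big\langle\chi_\alpha(X_{11})\,\chi_\nu\big((X^{-1})_{22}\big)\big\rangle
=d_\alpha d_\nu\,\frac{\chi_{[\alpha,\nu]}(B)}{d_{[\alpha,\nu]}} . \tag{13}
$$

Put $k_i=\alpha_i+p-i$ and $m_j=\nu_j+q-j$. Weyl's formulas give $d_\alpha=\Delta(k)/g_p$, $d_\nu=\Delta(m)/g_q$, and

$$
\begin{aligned}
\chi_{[\alpha,\nu]}(B)&=\frac{\prod_ab_a^q}{\Delta(b)}\det\big[b^{k_1+n},\dots,b^{k_p+n},\;b^{n-1},\dots,1,\;b^{-1-m_q},\dots,b^{-1-m_1}\big],\\
d_{[\alpha,\nu]}&=\frac{g_n}{g_M}\Delta(k)\Delta(m)\prod_{i,j}(k_i+m_j+n+1)\prod_i\frac{(k_i+n)!}{k_i!}\prod_j\frac{(m_j+n)!}{m_j!}.
\end{aligned}\tag{14}
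$$

Inside a determinant, a function of $b$ stands for the column of its values at $b_1,\dots,b_M$.

For a $p\times p$ matrix $H$ one has [14,16]

$$
e^{\mathrm{Tr}H}=\sum_\alpha\frac{\Delta(k)}{\prod_ik_i!}\,\chi_\alpha(H).
$$

Since $|\chi_\alpha(H)|\le d_\alpha\|H\|^{|\alpha|}$, this converges absolutely and uniformly on bounded sets. We expand both exponentials in Eq. (11) and use Eqs. (13) and (14). The result is

$$
\begin{aligned}
F&=\frac{g_M}{g_pg_qg_n}\,\frac{\prod_ab_a^q}{\gamma^{q(q-1)/2}\Delta(b)}\;\Sigma,\\
\Sigma&=\sum_{k,m}\frac{\Delta(k)\Delta(m)}{\prod_{i,j}(k_i+m_j+n+1)}
\det\big[f_{k_1},\dots,f_{k_p},\;b^{n-1},\dots,1,\;h_{m_q},\dots,h_{m_1}\big].
\end{aligned}\tag{15}
$$

Here $f_k=b^{k+n}/(k+n)!$ and $h_m=\gamma^mb^{-1-m}/(m+n)!$. The sums run over strictly decreasing sequences of nonnegative integers.

The weight in $\Sigma$ is a bordered Cauchy determinant:

$$
\frac{\Delta(k)\Delta(m)}{\prod_{i,j}(k_i+m_j+n+1)}
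=\det\Big[(k_i+n)_{p-q-1},\dots,(k_i+n)_0,\;\frac1{k_i+m_1+n+1},\dots,\frac1{k_i+m_q+n+1}\Big]. \tag{16}
$$

The rows are labeled by $i\le p$, and $(z)_j=z(z-1)\cdots(z-j+1)$. This is Cauchy's $p\times p$ identity with $p-q$ of its column variables sent to infinity.

The Cauchy–Binet formula now performs the sum over $k$. It replaces the columns $f_{k_1},\dots,f_{k_p}$ by

$$
b^{p-q-1}e^b,\dots,e^b,\;v_{m_1},\dots,v_{m_q},\qquad v_m=\sum_{k\ge0}\frac{f_k}{k+m+n+1}.
$$

We used that $\sum_k(k+n)_jf_k$ differs from $b^je^b$ by a polynomial of degree less than $n$. The columns $b^{n-1},\dots,1$ remove that polynomial.

To sum over $m$, write determinants as exterior products in $\mathbb C^M$, with basis $e_1,\dots,e_M$. Let $\mathcal Y$ be the exterior product of the entries of $Y(b)$, taken in reverse order. Moving the $n$ polynomial columns past the $q$ columns $v_{m_j}$ costs a sign $(-1)^{nq}$. The remaining columns are nested, so their product is $\bigwedge_j(v_{m_j}\wedge h_{m_j})$. These two-forms commute and each has square zero. Therefore

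$$
\Sigma\;e_1\wedge\dots\wedge e_M=(-1)^{nq}\,\mathcal Y\wedge\frac{\omega^q}{q!},\qquad
\omega=\sum_{m\ge0}v_m\wedge h_m . \tag{17}
$$

The coefficients of $\omega$ are obtained by antisymmetrizing

$$
\sum_{m\ge0}v_m(b)h_m(b')=\gamma^{-n}b'^{\,n-1}\sum_{k,m\ge n}\frac{b^k(\gamma/b')^m}{k!\,m!\,(k+m-n+1)} . \tag{18}
$$

We may enlarge the last sum to all $k,m\ge0$ with $k+m\ge n$. Each added term contains $b^k$ with $k<n$, or $b'^{\,n-1-m}$ with $m<n$, and is annihilated by $\mathcal Y$. By the binomial theorem the enlarged sum is $\Phi(b+\gamma/b')$. Thus $\omega$ may be replaced by $\gamma^{-n}\sum_{a<a'}K(b_a,b_{a'})\,e_a\wedge e_{a'}$.

The definition of a Pfaffian as the top exterior power of a two-form now turns Eq. (17) into

$$
\Sigma=(-1)^{nq}\gamma^{-nq}\,\mathrm{Pf}\begin{pmatrix}K(b_a,b_{a'})&Y(b_a)\\-Y(b_{a'})^T&0\end{pmatrix}.
$$

Finally, let $N_j$ of the $b_a$ tend to $x_j$. The $x_j$ are distinct and nonzero because $\gamma\ne0$. Take divided differences within each group, in both rows and columns, and use $\mathrm{Pf}(RHR^T)=\det R\;\mathrm{Pf}\,H$. This cancels the vanishing factors of $\Delta(b)$ and produces the derivatives in Eq. (5). Equation (6) is proved.

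With time-reversal symmetry the rows and columns of $S$ cannot be rotated independently, and a different argument is needed. Write $S=UW_0U^T$, with $W_0=1$ for the COE and $W_0=J$ for the CSE. The omitted factor $J^{-1}$ does not change any $T_{ij}$. Then $\bar S=\pm S^\dagger$, with the upper sign for the COE. For $|a_j|=1$ the matrix $W=AS$ is unitary, and

$$
\pm s\,\mathrm{Tr}\,W\bar W=s\sum_{i,j}\frac{a_i}{a_j}T_{ij}=Ms-\sum_{i<j}u_{ij}T_{ij}. \tag{19}
$$

The left side is invariant under $W\to VWV^T$ for unitary $V$. We expand its exponential in the characters adapted to this action.

Let $w$ be the antidiagonal matrix with $w_{a,M+1-a}=(-1)^a$, so that $g\mapsto w\bar gw^{-1}$ is the diagram automorphism of $U(M)$. In the representation $\pi=\pi_{[\mu,\mu]}$ it is implemented by a unique operator $\Theta$ that fixes the highest weight vector. We use two published facts.

* Every unitary $W$ equals $VtwV^T$ for some unitary $V$ and diagonal unitary $t$. This is the conjugacy theorem for disconnected compact groups [19].
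* By Jantzen's theorem [20], $\mathrm{tr}[\pi(t)\Theta]$ is the character of highest weight $\mu$ of $SO(2r+1)$ if $M=2r$, and of $Sp(2r)$ if $M=2r+1$. It is evaluated at $e^{i\vartheta_j}=t_j/t_{M+1-j}$, $j\le r$. In both cases it equals $\det[\sin l_i\vartheta_j]/\det[\sin\rho_i\vartheta_j]$.

Put $\Theta'=\pi(w^{-1})\Theta$ and $\psi_\mu(W)=\mathrm{tr}[\pi(W)\Theta']$. Then $\pi(V^T)\Theta'=\Theta'\pi(V)^{-1}$. It follows that $\psi_\mu$ is invariant under $W\to VWV^T$ and equals Jantzen's character at $W=tw$. It also follows, by Schur's lemma, that

$$
\langle\psi_\mu(AS)\rangle=\mathrm{tr}\Big[\pi(A)\int dU\,\pi(U)\pi(W_0)\Theta'\pi(U)^{-1}\Big]
=\frac{\psi_\mu(W_0)}{d_{[\mu,\mu]}}\,\chi_{[\mu,\mu]}(A). \tag{20}
$$

Since $w^2=(-1)^{M-1}$, we have

$$
\mathrm{Tr}\,W\bar W=(-1)^{M-1}\Big(M-2r+2\sum_j\cos\vartheta_j\Big).
$$

In the COE with $M$ even, replace $\vartheta_j$ by $\pi-\vartheta_j$. The $l_i$ are then half-integers, so the sines become cosines, up to a sign $(-1)^{|\mu|}$ which we absorb in $\psi_\mu$. Let $\phi=\cos$ in this case and $\phi=\sin$ in the other two. In all three cases we now have

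$$
Z_\beta=e^{-2rs}\Big\langle\prod_je^{2s\cos\vartheta_j}\Big\rangle,\qquad
\psi_\mu=\frac{\det[\phi(l_i\vartheta_j)]}{\det[\phi(\rho_i\vartheta_j)]},
$$

and $W_0$ corresponds to $\vartheta=0$.

The generating function of the Bessel functions gives

$$
e^{2s\cos\vartheta}\phi(\rho_j\vartheta)=\sum_{l>0}\big[I_{l-\rho_j}(2s)+\sigma I_{l+\rho_j}(2s)\big]\phi(l\vartheta),
$$

where $l-\rho_j$ is an integer, $\sigma=1$ for the cosine, and $\sigma=-1$ for the sine. By Cauchy–Binet,

$$
\prod_je^{2s\cos\vartheta_j}=\sum_\mu\det\big[I_{l_i-\rho_j}(2s)+\sigma I_{l_i+\rho_j}(2s)\big]\,\psi_\mu . \tag{21}
$$

The limit $\vartheta\to0$ and Weyl's dimension formula give

$$
\psi_\mu(W_0)=\frac{\Delta(l^2)}{\Delta(\rho^2)}\prod_i\Big(\frac{l_i}{\rho_i}\Big)^{(1-\sigma)/2},\qquad
d_{[\mu,\mu]}=\frac{\Delta(l^2)^2}{\Delta(\rho^2)^2}\prod_i\Big(\frac{l_i}{\rho_i}\Big)^{1+2(M-2r)} .
$$

Averaging Eq. (21) with Eq. (20) yields Eq. (8), including the stated values of $\kappa$.

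It remains to justify the termwise average and to remove the restriction $|a_j|=1$. We have $|I_k(2s)|\le e^{|s|^2}|s|^{|k|}/|k|!$, and every index in the first row of the determinant is at least $\mu_1$. The determinant is therefore $O(C^{\mu_1}/\mu_1!)$, locally uniformly in $s$. Meanwhile $|\psi_\mu|\le d_{[\mu,\mu]}$, which is polynomial in $\mu_1$, and

$$
|\chi_{[\mu,\mu]}(A)|\le d_{[\mu,\mu]}\max_{i,j}|a_i/a_j|^{r\mu_1}.
$$

Both series thus converge absolutely and locally uniformly. Analytic continuation in the $a_j$ completes the proof.

We give two applications. First let lead 3, with $N_3\ge1$, be a voltage probe that draws no current. In units of $e^2/h$ the conductance between leads 1 and 2 is then [8]

$$
G=\Gamma_{11}-\Gamma_{13}\Gamma_{31}/\Gamma_{33}.
$$

Although $G$ is not linear in $T$, its Laplace transform reduces to $Z_\beta$. Put

$$
Q(z)=\Gamma_{11}+z\Gamma_{13}+\bar z\Gamma_{31}+|z|^2\Gamma_{33}.
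$$

For $\zeta>0$, a Gaussian integral gives $e^{-\zeta G}=(\zeta\Gamma_{33}/\pi)\int_{\mathbb C}d^2z\,e^{-\zeta Q(z)}$. The sum rules give $\mathrm{Re}\,Q=\frac12\sum_{i,j}T_{ij}|V_i-V_j|^2\ge0$, with $V=(1,0,z)$. The same integral with $Q$ replaced by $\mathrm{Re}\,Q$ is therefore at most 1, and Fubini's theorem applies:

$$
\langle e^{-\zeta G}\rangle=-\frac1\pi\int_{\mathbb C}d^2z\;\frac{\partial}{\partial t}\Big\langle e^{-\zeta[Q(z)+t\Gamma_{33}]}\Big\rangle\Big|_{t=0}. \tag{22}
$$

The exponent is affine in the independent $T_{ij}$, so the average on the right is $Z_\beta$ times an elementary exponential. *This extends the voltage-probe distribution of Ref. [9] to current leads of any width.* In the COE and CSE the triangle at $t=0$ has vertices $\sqrt\zeta\,V_i$. In the CUE the derivative is taken at $D=0$, where it can also be obtained from Morozov's correlator [21].

Second, a third lead allows the spectra of forward and backward transmission to differ in a magnetic field. Take the CUE with $N_1=N_2=N$ and $n\ge1$. Let $\{\tau\}$ and $\{\tau'\}$ be the unordered eigenvalues of $S_{12}S_{12}^\dagger$ and $S_{21}S_{21}^\dagger$. *Their joint density on $[0,1]^{2N}$ is*

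$$
\begin{aligned}
P(\{\tau\},\{\tau'\})&=\frac{g_M}{N!^2\,g_N^4\,g_n}\,\Delta(\tau)\Delta(\tau')\det\big[\mathcal R(\tau_i,\tau'_j)\big],\\
\mathcal R(x,y)&=\int_{\max(x,y)}^1\frac{(t-x)^{n-1}(t-y)^{n-1}}{(n-1)!^2\;t^n}\,dt .
\end{aligned}\tag{23}
$$

To prove this, let $B$ equal $\epsilon$, $\epsilon^{-1}$, and $1$ on leads 1, 2, and 3. As $\epsilon\to0$,

$$
\epsilon X_{11}\to S_{12}S_{12}^\dagger,\qquad \epsilon(X^{-1})_{22}\to S_{21}S_{21}^\dagger .
$$

The largest eigenvalue of $\pi_{[\alpha,\nu]}(B)$ is $\epsilon^{-|\alpha|-|\nu|}$. Its eigenspace is the irreducible $U(N)\times U(n)\times U(N)$ module of highest weight $[\alpha,\nu]$, which has dimension $d_\alpha d_\nu$. Equations (13), (14), and (16) then give

$$
\langle\chi_\alpha(\tau)\chi_\nu(\tau')\rangle=\frac{d_\alpha^2d_\nu^2}{d_{[\alpha,\nu]}}
=\frac{g_M}{g_N^4\,g_n}\det\Big[\frac{k_i!\,m_j!}{(k_i+n)!\,(m_j+n)!\,(k_i+m_j+n+1)}\Big].
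$$

Two Beta integrals show that the entries of this determinant are $\int_0^1\!\int_0^1x^{k_i}y^{m_j}\mathcal R(x,y)\,dx\,dy$. By Andréief's identity, applied twice, Eq. (23) has exactly these averages. Products of Schur polynomials determine a measure on the cube that is symmetric in each set of variables, so Eq. (23) follows.

This is the three-terminal counterpart of the CUE density $\Delta(\tau)^2$ of Ref. [1]. For three single-mode leads it reduces to $P=-2\ln\max(T_{12},T_{21})$. The nonreciprocity $\delta=T_{12}-T_{21}$ then has the density $2(1-|\delta|+|\delta|\ln|\delta|)$ on $[-1,1]$.

In summary, the circular ensembles remain exactly solvable when a third lead is attached. Equations (6) and (8) give the joint law of the entire conductance matrix for all mode numbers, and hence the statistics of every dc linear-response conductance or voltage measurement on such a cavity. The law is obtained through its Laplace transform; we have not found a closed form for its density, nor a finite Pfaffian for $\beta=1,4$. Like Ref. [1], we have assumed a circular ensemble and excluded direct processes. With four leads the coefficient matrix generally has rank three, so the planar constructions used here no longer reach the whole conductance matrix, and that case remains open.

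---

[1] H. U. Baranger and P. A. Mello, Phys. Rev. Lett. **73**, 142 (1994).

[2] R. A. Jalabert, J.-L. Pichard, and C. W. J. Beenakker, Europhys. Lett. **27**, 255 (1994).

[3] For reviews, see C. W. J. Beenakker, Rev. Mod. Phys. **69**, 731 (1997); Y. V. Fyodorov and D. V. Savin, arXiv:2606.10957.

[4] V. Al. Osipov and E. Kanzieper, Phys. Rev. Lett. **101**, 176804 (2008).

[5] B. A. Khoruzhenko, D. V. Savin, and H.-J. Sommers, Phys. Rev. B **80**, 125301 (2009).

[6] S. Kumar and A. Pandey, J. Phys. A **43**, 285101 (2010).

[7] P. Vivo, S. N. Majumdar, and O. Bohigas, Phys. Rev. Lett. **101**, 216809 (2008).

[8] M. Büttiker, Phys. Rev. B **33**, 3020 (1986); Phys. Rev. Lett. **57**, 1761 (1986).

[9] P. W. Brouwer and C. W. J. Beenakker, Phys. Rev. B **51**, 7739 (1995); H. U. Baranger and P. A. Mello, *ibid.* **51**, 4703 (1995).

[10] C. Dunkl and K. Życzkowski, J. Math. Phys. **50**, 123521 (2009).

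[11] S. Wang, arXiv:2609.24483.

[12] I. Nechita, Z. Ouyang, and A. Szczepanek, arXiv:2310.03436.

[13] S. H. Simon and A. L. Moustakas, Phys. Rev. Lett. **96**, 136805 (2006).

[14] Harish-Chandra, Am. J. Math. **79**, 87 (1957); C. Itzykson and J.-B. Zuber, J. Math. Phys. **21**, 411 (1980).

[15] T. Kanazawa, arXiv:2006.10242. The orthogonal case is closely related to M. L. Mehta and A. Pandey, J. Phys. A **16**, 2655 (1983).

[16] A. B. Balantekin, Phys. Rev. D **62**, 085017 (2000).

[17] N. G. de Bruijn, J. Indian Math. Soc. **19**, 133 (1955); M. Ishikawa and M. Wakayama, Linear Multilinear Algebra **39**, 285 (1995).

[18] J. Faraut and A. Korányi, *Analysis on Symmetric Cones* (Oxford, 1994), Chap. XI.

[19] T. Bröcker and T. tom Dieck, *Representations of Compact Lie Groups* (Springer, 1985), Sec. IV.4.

[20] J. C. Jantzen, Bonner Math. Schriften **67** (1973), Satz 9; see the statement and corollary in S. Kumar, G. Lusztig, and D. Prasad, arXiv:math/0701615. The center of $U(M)$ acts trivially in $\pi_{[\mu,\mu]}$, so the result for $SU(M)$ applies. For $M=2$ it is the ordinary character formula.

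[21] A. Morozov, arXiv:hep-th/9209074; B. Eynard and A. Prats Ferrer, arXiv:hep-th/0502041.
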